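\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Cut}{\mathcal{C}^*}
\newcommand{\cmax}{c_{\mathrm{max}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rim}{rim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\In}{In}
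\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Syzygies of Directed Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The toppling ideal of a graph is the lattice ideal of its Laplacian. For
undirected graphs, Perkinson, Perlman, and Wilmes found its top Betti number and
conjectured a formula, since proved, for the others. We treat directed graphs.
For every sandpile graph we give an explicit free resolution. For Eulerian
graphs we give a formula for all of the Betti numbers. The top one counts the
coherent cyclic orders of Bessy and Thomass\'e. The ideal of an Eulerian graph is
a complete intersection exactly when the graph has directed treewidth at most
one, and is Gorenstein exactly when some set of edges meets every directed cycle
once. The general formula involves homology, and this cannot be avoided: every
finite simplicial complex occurs in it, and the Betti numbers can depend on the
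characteristic of the field.
\end{abstract}

\maketitle

\section{Introduction}
In the sandpile model on a directed graph $G$, a vertex fires by sending sand
along each of its outgoing edges. Writing a distribution of sand as a monomial
turns each sequence of firings into a binomial. The resulting {\em toppling
ideal} was introduced for undirected graphs by Cori, Rossin, and
Salvy~\cite{CRS}, and for directed graphs by Perkinson, Perlman, and
Wilmes~\cite{PPW}. This paper is about its minimal free resolution.

Three statements in~\cite{PPW} relate that resolution to the shape of the graph,
and all three require $G$ to be undirected. The top Betti number is the number of
minimal recurrent configurations (Theorem~7.7). Every Betti number should be a
sum of such numbers over the partitions of $G$ into connected subgraphs
(Conjecture~7.9). Finally, the ideal is Gorenstein, or a complete intersection,
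only for trees (Theorem~8.28). The conjecture was proved by Manjunath, Schreyer,
and Wilmes~\cite{MSW} and by Mohammadi and Shokrieh~\cite{MoS1}, following
Manjunath and Sturmfels~\cite{MaS} for complete graphs; see also~\cite{DS,MoS2}.

Less is known for directed graphs. O'Carroll and Planas-Vilanova~\cite{OP}
resolve the lattice ideal of the transposed Laplacian of a strongly connected
graph, which covers the toppling ideals of Eulerian graphs. Their resolution is
minimal only for complete digraphs, and they leave the untransposed Laplacian as
a direction for research. The Hilbert series in the Eulerian case is better
understood: T\'othm\'er\'esz~\cite{T} identifies the $h$-vector with the
$h^*$-vector of a cographic root polytope, and K\'alm\'an and
T\'othm\'er\'esz~\cite{KT1} find its length and last entry. We extend all three
statements of~\cite{PPW} to Eulerian graphs.

Here is an outline. Section~2 fixes notation and quotes two facts about lattice
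ideals. Section~3 needs no Eulerian hypothesis. Theorem~\ref{thm:resolution}
resolves the toppling ideal of an arbitrary sandpile graph, using the ways of
writing its period vector as a cyclically ordered sum.
Theorem~\ref{thm:product} factors the generating function of the Betti numbers
over the strong components of the nonsink vertices.

Section~4 contains the main result, Theorem~\ref{thm:main}, which writes each
Betti number of an Eulerian graph as a sum over cyclically ordered partitions
into strongly connected subgraphs. By Theorem~\ref{thm:top}, the top Betti number
counts the coherent cyclic orders that Bessy and Thomass\'e~\cite{BT} introduced
to prove a conjecture of Gallai. The undirected formula is a special case, since
there every order is coherent. Theorem~\ref{thm:first} counts the minimal
generators. One would like a similar count, independent of the field, for every
Betti number. Theorem~\ref{thm:universal} shows that none exists.

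Section~5 classifies the Eulerian graphs that are complete intersections
(Theorem~\ref{thm:ci}) and those that are Gorenstein (Theorem~\ref{thm:gor}). The
two classes now differ. They are the graphs of directed treewidth one, studied by
Wiederrecht~\cite{W}, and the weightable graphs of Seymour~\cite{Sey} and of
Berger, Carter, and Seymour~\cite{BCS}. Both classifications, and the formulas of
Section~4, also hold for the ideals of~\cite{OP} on every strongly connected
weighted graph. For toppling ideals we extend them to a class of non-Eulerian
graphs but not to all, and we show that in general the answer is not determined
by the underlying digraph.

\section{Sandpiles and lattice ideals}
We follow the notation of~\cite{PPW}, but work over an arbitrary field $\K$.

\subsection{Graph theory}
A {\em sandpile graph} $G=(V,E,s)$ is a finite directed graph with positive
integer edge weights $\wt(e)$ and a {\em sink} $s$ that can be reached from every
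vertex. An edge $e$ has tail $e^-$ and head $e^+$. We always discard loops and
combine parallel edges by adding their weights. Put $\tV=V\setminus\{s\}$ and
$n=\#\tV$. Paths and cycles are directed and have no repeated vertices, and
{\em strong} means strongly connected. An undirected edge is a pair of opposite
edges, hence a cycle of length two.

Inequalities and maxima of vectors are taken coordinatewise, and $p<q$ means
$p\le q$ and $p\ne q$. A subset of $V$ or $E$ is identified with the sum of its
elements in $\Z V$ or $\Z E$. The {\em Laplacian} $\Delta\colon\Z V\to\Z V$ is
given by
\[
(\Delta p)_v=\outdeg(v)\,p_v-\sum_{u}\wt(u,v)\,p_u .
\]
Its image $\Lap$ consists of vectors of degree (coordinate sum) zero, and
$\Cl(G)=\Z V/\Lap$. By the matrix-tree theorem, $\Delta$ is injective on $\Z\tV$.
If $G$ is strong, then $\ker\Delta=\Z\tau$ for a vector $\tau$ with positive
entries, the {\em period vector}. A strong graph is {\em Eulerian} if
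$\indeg(v)=\outdeg(v)$ for all $v$, that is, if $\tau=\vec1$. Every strong graph
admits Eulerian weights: weight each edge by the number of cycles containing it.

The sink is {\em absolute} if no edge leaves it, and {\em redundant} if
$\Lap=\Delta(\Z\tV)$. An absolute sink is redundant, and so is any sink of an
Eulerian graph. Deleting the edges that leave a redundant sink does not
change~$\Lap$.

\begin{lemma}\label{lemma:strong}
Any sandpile graph can be made strong, without changing $\Lap$, by adding edges
out of $s$. If $s$ was absolute, the new graph has $\tau_s=1$.
\end{lemma}
\begin{proof}
The lattice $\Delta(\Z\tV)$ has some finite index $m$ among the vectors of degree
zero. Add an edge of weight $m$ from $s$ to every other vertex. This changes
$\Delta s$ by an element of $\Delta(\Z\tV)$. If $s$ was absolute, the new
$\Delta s$ lies in $\Delta(\Z\tV)$, so the new kernel contains a vector with
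$s$-coordinate~$1$.
\end{proof}

\subsection{Lattice ideals}
Let $\Lambda\subseteq\Z^m$ be a lattice that is {\em pointed}, meaning
$\Lambda\cap\N^m=\{0\}$. Its {\em lattice ideal} is
\[
I(\Lambda)=(x^a-x^b: a,b\in\N^m,\ a-b\in\Lambda)\subset R=\K[x_1,\dots,x_m].
\]
It is graded by $\Z^m/\Lambda$, and its codimension is the rank of $\Lambda$.
Write $\beta_{k,a}(\Lambda)=\dim\Tor^R_k(R/I(\Lambda),\K)_a$ and
$\beta_k=\sum_a\beta_{k,a}$. The {\em Betti polynomial} is
$B_\Lambda=\sum_k\beta_kt^k$.

The {\em (homogeneous) toppling ideal} of $G$ is $I_h(G)=I(\Lap)\subset
S=\K[x_v:v\in V]$, and we write $\beta_k(G)$ and $B_G$ for its invariants. The
ring $S/I_h(G)$ is Cohen-Macaulay of dimension one, so $B_G$ has degree $n$. We
always have $\beta_1(G)\ge n$. The graph is a {\em complete intersection} if
$\beta_1(G)=n$, and is {\em Gorenstein} if $\beta_n(G)=1$.

We use the following results; see~\cite{BS} and~\cite[Chapter~9]{MiS}. Homology
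has coefficients in $\K$, and $\tH_{-1}$ of the empty space is $\K$.

\begin{thm}[Bayer-Sturmfels]\label{thm:BS}
Let $X$ be a translation-invariant simplicial complex with vertex set $\Lambda$.
Label each face $F$ by the maximum $\mu(F)$ of its vertices. Suppose that for each
$a\in\Z^m$ the subcomplex induced on $\{\ell\in\Lambda:\ell\le a\}$ is empty or
acyclic. Then $R/I(\Lambda)$ has a graded free resolution whose $k$-th module has
a generator of degree $\mu(F)$ for each translation class of $k$-faces $F$. The
differential is
\[
\partial F=\sum_{i=0}^k(-1)^ix^{\mu(F)-\mu(F_i)}F_i,
\]
where $F_i$ is the oriented face $F$ with its $i$-th vertex removed.
\end{thm}

\begin{thm}[Hochster's formula]\label{thm:hochster}
Let $\Sigma_a$ be the complex of those $F\subseteq\{1,\dots,m\}$ for which $a-F$
is congruent modulo $\Lambda$ to a nonnegative vector. Then
$\beta_{k,a}(\Lambda)=\dim\tH_{k-1}(\Sigma_a)$.
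\end{thm}

\section{Resolutions}
\subsection{Periodic chains}
\begin{definition}
Let $\tau\in\Z V$ have positive entries. The simplicial complex $X_\tau$ has
vertex set $\Z V/\Z\tau$. Its faces are the finite sets whose full preimage in
$\Z V$ is totally ordered.
\end{definition}

\begin{lemma}\label{lemma:contractible}
Let $P\subseteq\Z V$ be nonempty, closed under maxima and under translation by
$\pm\tau$, and finite modulo $\tau$. Then $P$ induces a contractible subcomplex
of~$X_\tau$.
\end{lemma}
\begin{proof}
Fix $o\in P$. Each vertex of the subcomplex has exactly one representative in
\[
P_0=\{p\in P: p\ge o,\ p-\tau\not\ge o\}.
\]
Delete the elements of $P_0\setminus\{o\}$ one at a time, always choosing a
maximal remaining element $p$. It suffices to show that the link of $p$ in the
remaining complex is a cone.

Let $p'=\max(p-\tau,o)$. Since $p\ne o$, we have $o\le p'<p$. So $p'$ lies in
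$P_0$ and has not been deleted. Let $F$ be a remaining face containing $p$. Each
vertex of $F$ has a representative $q$ with $p-\tau<q\le p$. If $q\not\ge o$, then
$q+\tau$ is a remaining element of $P_0$ larger than $p$, which is impossible.
Hence $p-\tau\le p'\le q$ for all of these $q$, and $F\cup\{p'\}$ is a face.
\end{proof}

\begin{definition}
A {\em firing map} with period $\tau$ is a linear map $\lambda\colon\Z V\to\Z^m$
with kernel $\Z\tau$ and pointed image, each row of which has at most one positive
entry.
\end{definition}

The Laplacian of a strong graph is a firing map. The condition on rows gives a
property familiar from chip-firing:
\begin{equation}\label{eq:max}
\lambda p\le a\ \text{ and }\ \lambda q\le a\quad\Longrightarrow\quad
\lambda\max(p,q)\le a.
\end{equation}
Indeed, take a row with no positive entry outside column $v$, and say $p_v\ge
q_v$. Then $\max(p,q)-p$ is nonnegative and vanishes at $v$, so the row is no
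larger at $\max(p,q)$ than at $p$.

The set $\{p:\lambda p\le a\}$ is finite modulo $\tau$ because $\im\lambda$ is
pointed. Thus, by Lemma~\ref{lemma:contractible} and Theorem~\ref{thm:BS},
{\em the complex $X_\tau$, with labels $\mu_\lambda(F)=\max_{p\in F}\lambda p$,
resolves $R/I(\im\lambda)$ for every firing map $\lambda$}. For the Laplacian,
this reads as follows.

\begin{thm}\label{thm:resolution}
Let $G$ be any sandpile graph, made strong by Lemma~\ref{lemma:strong} if
necessary, with period vector $\tau$. Let $M_k$ be the $S$-module generated by
the symbols $[\sigma_0,\dots,\sigma_k]$, where the $\sigma_i\in\N V$ are nonzero
and sum to $\tau$, subject to
$[\sigma_1,\dots,\sigma_k,\sigma_0]=(-1)^k[\sigma_0,\dots,\sigma_k]$. For
$0\le i\le k$, put
\[
p_i=\sigma_0+\dots+\sigma_{i-1},\qquad D=\max_j\Delta p_j,\qquad
D_i=\max_{j\ne i}\Delta p_j .
\]
Give $[\sigma_0,\dots,\sigma_k]$ the degree $D$ and the boundary
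\[
x^{D-D_0}[\sigma_1,\dots,\sigma_{k-1},\sigma_k+\sigma_0]
+\sum_{i=1}^k(-1)^ix^{D-D_i}[\sigma_0,\dots,\sigma_{i-1}+\sigma_i,\dots,\sigma_k].
\]
Then $M_\bullet$ is a $\Cl(G)$-graded free resolution of $S/I_h(G)$.
\end{thm}
\begin{proof}
A $k$-face of $X_\tau$ is given by a chain $p_0<\dots<p_k<p_0+\tau$. Its
translation class is its sequence of successive differences, up to rotation.
Removing a vertex adds together two cyclically adjacent differences.
\end{proof}

For $\tau=\vec1$, this is the complex of cyclically ordered partitions
in~\cite{MaS,OP}. It is usually not minimal. However, the same complex $X_\tau$
resolves many ideals, which lets us compare their Betti numbers.

\begin{lemma}\label{lemma:compare}
Let $\lambda$ and $\lambda'=h\lambda$ be firing maps with period $\tau$, where $h$
is a nonnegative integer matrix. Suppose $h\mu_\lambda(F)=\mu_{\lambda'}(F)$ for
every face $F$. Then $\beta_k(\im\lambda')\le\beta_k(\im\lambda)$. If $h$ has no
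zero column, then equality holds, and
\[
\beta_{k,a}(\im\lambda')=\sum_{b:\ hb=a}\beta_{k,b}(\im\lambda),
\]
where $a$ and $b$ are classes modulo the respective lattices.
\end{lemma}
\begin{proof}
The substitution $y^b\mapsto x^{hb}$ carries the resolution given by $X_\tau$ for
$\lambda$ to the one for $\lambda'$. The former is the direct sum of a minimal
resolution and a split exact complex. So the substitution carries the minimal
resolution for $\lambda$ to a graded free resolution for $\lambda'$. The result is
minimal if no variable is sent to~$1$.
\end{proof}

\subsection{A product formula}
\begin{thm}\label{thm:product}
Let $G$ have a redundant sink, and suppose $\tV=V_1\sqcup V_2$ with no edge from
$V_2$ to $V_1$. Form $G_i$ by merging all vertices outside $V_i$ into the sink and
then deleting the edges that leave the sink. Then $B_G=B_{G_1}B_{G_2}$.
\end{thm}
\begin{proof}
Let $\Lambda_i=\Delta(\Z V_i)\subset\Z V$, a pointed lattice of rank $\#V_i$. The
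lattice $\Lambda_2$ is the Laplacian lattice of $G_2$, so
$B_{\Lambda_2}=B_{G_2}$.

We claim that $B_{\Lambda_1}=B_{G_1}$. Make $G_1$ strong by
Lemma~\ref{lemma:strong}, with Laplacian $\Delta_1$ and period vector $\tau$, where
$\tau_s=1$. For $p\in\Z(V_1\cup\{s\})$, define $\lambda p=\Delta(p-p_s\tau)$. This
map has image $\Lambda_1$ and kernel $\Z\tau$. If $h$ is the map merging $V_2$ into
$s$, then $h\lambda=\Delta_1$. So the rows of $\lambda$ indexed by $V_1$ are rows of
$\Delta_1$, and the others are
\begin{equation}\label{eq:rows}
(\lambda p)_w=-\sum_{u\in V_1}\wt(u,w)(p_u-p_s\tau_u),\qquad w\in V_2\cup\{s\}.
\end{equation}
Hence $\lambda$ is a firing map. Represent the vertices of a face of $X_\tau$ by
vectors with $p_s=0$. They form a chain, whose least element maximizes all of the
rows~\eqref{eq:rows} at once. Therefore $h$ preserves labels, and
Lemma~\ref{lemma:compare} proves the claim.

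Next we show $I_h(G)=I(\Lambda_1)+I(\Lambda_2)$. Consider a binomial
$x^D-x^{D-\Delta p}$, where we may take $p\in\Z\tV$. By~\eqref{eq:max}, the vector
$D-\Delta\max(p,0)$ is nonnegative. It is reached from both $D$ and $D-\Delta p$ by
firing an element of $\N\tV$, so we may assume $p\ge0$. Write $p=p_1+p_2$ with
$p_i\in\N V_i$. The vector $D'=D-\Delta p_1$ agrees with $D-\Delta p$ on $V_1$ and
is at least $D$ elsewhere. Thus $D'\ge0$, and we have
$x^D-x^{D'}\in I(\Lambda_1)$ and $x^{D'}-x^{D-\Delta p}\in I(\Lambda_2)$.

The tensor product of the minimal resolutions of the rings $S/I(\Lambda_i)$ has
length $\#V_1+\#V_2=n$. Its homology is annihilated by $I_h(G)$, which has
codimension $n$. By the acyclicity lemma~\cite[\S20.3]{Eis}, it is a resolution of
$S/I_h(G)$. It is minimal because both factors are.
\end{proof}

\subsection{Recurrent configurations}
Call a recurrent configuration $c$ {\em dissipative} if every avalanche ending at
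$c$ loses sand to the sink: whenever $c'$ is recurrent, $v\in\tV$, and $c'+v$
stabilizes to $c$, we have $\deg c<\deg c'+1$. The following observation gives the
meaning of the top Betti number in terms of sand.

\begin{prop}\label{prop:dissipative}
If $G$ has a redundant sink, then $\beta_n(G)$ is the number of dissipative
configurations.
\end{prop}
\begin{proof}
Each class of the sandpile group contains a unique superstable configuration $a$.
It has the least degree among the nonnegative configurations in its class, and
$a\mapsto\cmax-a$ is a bijection onto the recurrents, where $\cmax$ is the maximal
stable configuration \cite[Theorem~5.13, Corollary~5.15]{PPW}. So the superstable
monomials $x^a$ form a basis of $S/(I_h(G)+(x_s))$. They have distinct degrees in
$\Cl(G)$, so the socle, whose dimension is $\beta_n(G)$, is spanned by some of them.

Let $a'$ be the superstable equivalent to $a+v$. Then $x_vx^a=0$ if and only if
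$\deg a'<\deg a+1$. Now $c'=\cmax-a'$ is the unique recurrent for which $c'+v$
stabilizes to $c=\cmax-a$, and the inequality says that $\deg c<\deg c'+1$.
\end{proof}

A recurrent of least degree is dissipative, and a dissipative configuration is a
minimal recurrent. For undirected graphs the three notions agree. For Eulerian
graphs they do not (Example~\ref{ex:three}).

\section{Betti numbers of Eulerian graphs}
Throughout this section, $G$ is Eulerian.

\subsection{The cut lattice}
Define $\delta\colon\Z V\to\Z E$ by $(\delta p)_e=p_{e^+}-p_{e^-}$, and use the same
formula for real vectors. The image of $\Z V$ is the {\em cut lattice} $\Cut$. For a
cycle $C$ and $y\in\R E$, write $y(C)=\sum_{e\in C}y_e$. Then $(\delta p)(C)=0$.
Since every edge lies on a cycle, $\Cut$ is pointed, and $\delta$ is a firing map
with period $\vec1$. The next lemma is the standard fact about shortest-path
potentials.

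\begin{lemma}\label{lemma:potential}
Let $y\in\R E$. There exists $p\in\R V$ with $y-\delta p\ge0$ if and only if
$y(C)\ge0$ for every cycle $C$. Given $v\in V$, one can choose $p$, integral if $y$
is, so that every vertex is reached from $v$ by a path on which $y-\delta p$
vanishes. Two elements of $\Z E$ are congruent modulo $\Cut$ if and only if they
agree on all cycles.
\end{lemma}
\begin{proof}
The condition is clearly necessary. If it holds, let $p_u$ be the least $y$-length
of a path from $v$ to $u$. For the last statement, note that a nonnegative vector
vanishing on all cycles is zero.
\end{proof}

Define $h\colon\Z E\to\Z V$ by $h(e)=\wt(e)\,e^+$. Since $G$ is Eulerian,
$h\delta=\Delta$. For undirected graphs, the following passage to the cut lattice
is due to Mohammadi and Shokrieh~\cite{MoS2}, building on~\cite{BPS}.

\begin{prop}\label{prop:cut}
We have $\beta_{k,D}(G)=\sum_{hb=D}\beta_{k,b}(\Cut)$. In particular, $B_G$ does not
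depend on the choice of Eulerian weights and is unchanged by reversing all edges.
If $G'$ is an Eulerian graph on $V$ whose edge set is contained in $E$, then
$\beta_k(G')\le\beta_k(G)$ for all $k$.
\end{prop}
\begin{proof}
Fix $v\in V$, and represent the vertices of a face of $X_{\vec1}$ by vectors with
$p_v=0$. The least of them maximizes $(\delta p)_e=-p_{e^-}$ for all edges $e$
entering $v$ at once. So $h$ preserves labels, and Lemma~\ref{lemma:compare}
applies. The lattice $\Cut$ is unaffected by weights or by reversal. For the last
statement, apply Lemma~\ref{lemma:compare} to the projection that forgets the edges
not in~$G'$.
\end{proof}

\begin{remark}
For a strong graph with arbitrary weights, $h\delta$ is still a firing map with
period $\vec1$. (If $h\delta p\ge0$, the set where $p$ is least has no entering
edge, so $p$ is constant.) Its image is the lattice that~\cite{OP} attaches to the
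reversed graph, and the proof above shows that its Betti polynomial is $B_{\Cut}$.
So the formulas for $\beta_k$ in this section, and Theorems~\ref{thm:ci}
and~\ref{thm:gor}, hold for all of the ideals of~\cite{OP}.
\end{remark}

\subsection{Cyclic orders}
Let $H$ be a strong graph and $\prec$ a total ordering of its vertices. An edge $e$
is {\em forward} if $e^-\prec e^+$, and {\em backward} otherwise.

\begin{definition}[\cite{BT}]
The {\em winding number} $w_\prec(C)$ of a cycle $C$ is its number of backward
edges. Two orderings are {\em equivalent} if they have the same winding numbers. We
call an equivalence class a {\em cyclic order} of $H$. It is {\em coherent} if every
edge lies on a cycle of winding number one.
\end{definition}

By a theorem of Charbit and Seb\H{o}~\cite{CS}, which we do not need, this
equivalence is the one generated by rotating the ordering and exchanging consecutive
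nonadjacent vertices, as in~\cite{BT}.

\begin{definition}
Let $\Sigma(H,\prec)$ be the simplicial complex of edge sets $F$ such that, for
every cycle $C$, the size of $F\cap C$ is at most the number of forward edges
of~$C$. The {\em cell} $Q(H,\prec)$ is the set of $p\in\R V(H)/\R\vec1$ with
\[
0<p_{e^+}-p_{e^-}\le1\ \text{ for forward $e$},\qquad
0\le p_{e^-}-p_{e^+}<1\ \text{ for backward $e$}.
\]
The {\em rim} of a convex set $Q$ is the set of points of $Q$ outside its relative
interior.
\end{definition}

The cell has full dimension, since it contains every $p$ with values in $(0,1)$
that increases strictly along $\prec$. So its rim consists of its points at which
some weak inequality is an equality. By Lemma~\ref{lemma:potential}, equivalent
orderings have cells that are translates of each other.

A partition $\Pi$ of $V$ is {\em strong} if each block induces a strong subgraph.
Merging each block to a vertex gives an Eulerian graph $G_\Pi$.

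\begin{thm}\label{thm:main}
Let $G$ be an Eulerian graph. Then
\[
\beta_k(G)=\sum_{\Pi,\prec}\dim\tH_{k-1}\bigl(\Sigma(G_\Pi,\prec)\bigr)
=\sum_{\Pi,\prec}\dim\tH_{\#\Pi-k-2}\bigl(\rim Q(G_\Pi,\prec)\bigr),
\]
where $\Pi$ runs over the strong partitions of $G$ and $\prec$ over the cyclic orders
of~$G_\Pi$. The two sums agree term by term. The term for $(\Pi,\prec)$ lies in the
degree $\sum_e\wt(e)\,e^+\in\Cl(G)$, summed over the edges of $G$ going from an
earlier block to a later one.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:cut}, we may work with $\Cut$. The complex $X_{\vec1}$ is
the standard triangulation of $\R V/\R\vec1$ by the hyperplanes $p_u-p_v\in\Z$. A
point $p$ lies in the relative interior of the face with vertices
$\lfloor p+t\vec1\rfloor$, $t\in\R$, and the label of that face is
$\lceil\delta p\rceil$. So the open faces with label $z\in\Z E$ make up the bounded
convex set
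\[
Q_z=\{p: z_e-1<(\delta p)_e\le z_e\text{ for all }e\in E\}.
\]
Tensor the resolution given by $X_{\vec1}$ with $\K$. The part of degree $z$ has the
faces with label exactly $z$ as a basis. It is zero if $Q_z$ is empty, and otherwise
it is the relative chain complex of $(\overline{Q}_z,\overline{Q}_z\setminus Q_z)$.
Let $d=\dim Q_z$. The closure $\overline{Q}_z$ is a $d$-ball, and its boundary sphere
is the disjoint union of the subcomplex $\overline{Q}_z\setminus Q_z$ and the rim. By
Alexander duality,
\begin{equation}\label{eq:rim}
\beta_{k,z}(\Cut)=\dim\tH_{k-1}(\overline{Q}_z\setminus Q_z)
=\dim\tH_{d-k-1}(\rim Q_z).
\end{equation}

For a strong partition $\Pi$ and an ordering $\prec$ of its blocks, let
$z(\Pi,\prec)$ be the set of edges going from an earlier block to a later one. We
claim that, as $\Pi$ and the cyclic order vary, these vectors represent each class
$z+\Cut$ with $Q_z\ne\emptyset$ exactly once.

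Suppose $p\in Q_z$. Translating $p$ by an integer vector changes $z$ by an element of
$\Cut$, so assume $0\le p_v<1$ for all $v$. Then $z$ is the set of edges along which
$p$ strictly increases. Let $\Pi$ consist of the strong components of the subgraphs
induced on the level sets of $p$. Order the blocks by increasing $p$, and order those
on one level so that all edges between them are backward. Then $z=z(\Pi,\prec)$.

The vector $z(\Pi,\prec)$ vanishes on a cycle exactly when the cycle stays in one
block. As the blocks are strong, the class of this vector determines $\Pi$. If
$z(\Pi,\prec)-z(\Pi,\prec')=\delta p$, then $p$ is constant on blocks. So the two
vectors are congruent exactly when $\prec$ and $\prec'$ are equivalent in $G_\Pi$, by
Lemma~\ref{lemma:potential}.

Finally, a point of $Q_{z(\Pi,\prec)}$ weakly decreases along every edge within a
block, so it is constant on blocks. This identifies $Q_{z(\Pi,\prec)}$ with
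$Q(G_\Pi,\prec)$, which is nonempty of dimension $\#\Pi-1$. The claim follows, and
\eqref{eq:rim} gives the second sum together with the degrees.

By~\eqref{eq:rim} applied to $G_\Pi$, the term for $(\Pi,\prec)$ is also the Betti
number of the cut lattice of $G_\Pi$ in the degree given by its forward edges.
Theorem~\ref{thm:hochster} and Lemma~\ref{lemma:potential} evaluate this as
$\dim\tH_{k-1}(\Sigma(G_\Pi,\prec))$.
\end{proof}

\begin{example}
The directed triangle has two strong partitions. The one with a single block gives
$\beta_0=1$. The other has two cyclic orders. For winding number one, the cell is an
open triangle, giving $\beta_2=1$. For winding number two, it is a closed triangle
minus its corners. Its rim has three components, giving $\beta_1=2$.
\end{example}

\begin{lemma}\label{lemma:coherent}
The rim of $Q(H,\prec)$ is empty if and only if $\prec$ is coherent.
\end{lemma}
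\begin{proof}
Let $y$ be the set of backward edges, and put $t=t(p)=y+\delta p$. The cell is defined
by $0<t_e\le1$ for all $e$, and its rim is the part where some $t_e=1$. For every $p$
we have $t(C)=w_\prec(C)$. If $e$ lies on a cycle of winding number one, then $t_e<1$
throughout the cell. So a coherent ordering has empty rim.

Suppose instead that $e$ lies on no such cycle, and let $\varepsilon=1/\#V(H)$. The
vector $y-e-\varepsilon\vec1$ is nonnegative on all cycles. By
Lemma~\ref{lemma:potential}, there is a point $q$ with $t(q)\ge e+\varepsilon\vec1$.
Along a segment from a point of the cell to $q$, all coordinates of $t$ stay positive,
while the largest goes from at most $1$ to more than~$1$. A point at which it equals
$1$ lies on the rim.
\end{proof}

\begin{thm}\label{thm:top}
Let $G$ be an Eulerian graph. Its top Betti number $\beta_n(G)$ is the number of its
coherent cyclic orders. For every $k$,
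\begin{equation}\label{eq:wilmes}
\beta_k(G)\ \ge\sum_{\Pi\ \mathrm{strong},\ \#\Pi=k+1}\beta_k(G_\Pi),
\end{equation}
with equality if the reverse of each edge of $G$ is also an edge.
\end{thm}
\begin{proof}
In the second sum of Theorem~\ref{thm:main}, the terms with $\#\Pi\le k$ vanish. By
Lemma~\ref{lemma:coherent}, a term with $\#\Pi=k+1$ is $1$ if $\prec$ is coherent and
$0$ otherwise. For $k=n$ there are no further terms. This proves the first statement,
and then the inequality. If every edge lies on a cycle of length two, then every
ordering of every $G_\Pi$ is coherent. All rims are then empty, so the terms with
$\#\Pi>k+1$ vanish.
\end{proof}

For undirected graphs, equality in~\eqref{eq:wilmes} is the formula conjectured
in~\cite{PPW} and proved in~\cite{MSW,MoS1}.

\begin{example}\label{ex:three}
Neither description of $\beta_n$ in~\cite{PPW} survives unchanged. Give the edges
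$(1,2)$, $(2,3)$, $(1,3)$ weight $1$ and the edges $(2,1)$, $(3,2)$ weight~$2$. The
only coherent cyclic order is that of $3\prec2\prec1$, so $\beta_2=1$. With sink $1$,
the superstables are $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$, so there are two minimal
recurrents.

Now give the edges of a directed triangle weight $2$ and their reverses weight~$1$.
Then $\beta_2=2$, but only one recurrent has least degree.
\end{example}

\subsection{Minimal generators}
For a strong graph $H$ with at least two vertices, let $f(H)$ be the number of
vertices that lie on every cycle.

\begin{thm}\label{thm:first}
For an Eulerian graph $G$,
\[
\beta_1(G)=\sum_{\Pi\ \mathrm{strong},\ \#\Pi\ge2}\max\{f(G_\Pi)-1,\,0\}.
\]
\end{thm}
\begin{proof}
We use the first sum in Theorem~\ref{thm:main}. The partition with one block
contributes nothing, so fix $H=G_\Pi$ with $\#\Pi\ge2$. Take an ordering with set of
forward edges $z$, and let $\Sigma=\Sigma(H,\prec)$. Since $z(C)\ge1$ for all $C$, the
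sets $\In(v)$ and $\Out(v)$ of edges entering and leaving a vertex $v$ are faces of
$\Sigma$. So is the support of any nonnegative vector congruent to~$z$.

Suppose $\Sigma$ has $r\ge2$ components. Following a walk in $H$ out of a given
component, we find a vertex $v$ with $\In(v)$ in that component and $\Out(v)$ in
another. By Lemma~\ref{lemma:potential}, choose $y\ge0$ congruent to $z$ so that every
vertex is reached from $v$ by a path on which $y$ vanishes. Since $y(C)\ge1$ for all
$C$, we have $y\ge\In(v)$. Now $y$ and $y-\delta v=y-\In(v)+\Out(v)$ are nonnegative
and are supported in different components. This forces $y=\In(v)$. Hence $v$ lies on
every cycle, and $z(C)=1$ for all $C$. Thus at most one cyclic order contributes, and
for it $r\le f(H)$.

Conversely, suppose $f(H)\ge2$, and let $u\ne v$ lie on every cycle. Put $u$ first,
and order the acyclic graph $H-u$ so that all of its edges are backward. Then $z(C)=1$
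for all $C$. Let $E_{uv}$ be the set of edges lying on paths from $u$ to $v$, and
define $E_{vu}$ likewise. Every edge lies on a cycle, so it is in one of these sets. A
path from $u$ to $v$ followed by a path from $v$ to $u$ is a cycle, because $H-u$ is
acyclic. Therefore $E_{uv}$ and $E_{vu}$ are disjoint, and no face of $\Sigma$ meets
both. So $\In(v)\subseteq E_{uv}$ and $\In(u)\subseteq E_{vu}$ lie in different
components. The complex $\Sigma$ does not depend on the pair $u,v$, and it follows
that $r=f(H)$.
\end{proof}

\subsection{Dependence on the field}
The numbers $\beta_n$ and $\beta_{n-1}$ involve only $\tH_{-1}$ and $\tH_0$ of rims.
So they, like $\beta_1$, are independent of $\K$. The next number is not. For general
semigroup rings, phenomena of this kind were found by Bruns and Herzog~\cite{BH}.

\begin{thm}\label{thm:universal}
Let $K$ be a nonempty finite simplicial complex. There is an Eulerian graph $G$ with
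an ordering $\prec$ such that $\rim Q(G,\prec)$ is homotopy equivalent to~$K$.
Consequently, for every prime $\ell$ there is an Eulerian graph for which
$\beta_{n-2}$ is larger in characteristic $\ell$ than in characteristic zero.
\end{thm}
\begin{proof}
The vertices of $G$, in order, are $s$, then the vertices $a$ of $K$, then the facets
$F$ of $K$. Join $s$ to every other vertex in both directions. Add the edge $(F,a)$ if
$a\in F$, and the edge $(a,F)$ if $a\notin F$. Choose any Eulerian weights. With
$p_s=0$, the cell $Q$ consists of the points whose other coordinates lie in $(0,1)$
and satisfy
\[
p_a\le p_F\ \text{ if }a\in F,\qquad p_a<p_F\ \text{ if }a\notin F.
\]
Its rim is the union of the closed subpolyhedra $Z_a=\{p\in Q:p_a=\min_Fp_F\}$.

Let $A$ be a nonempty set of vertices of $K$, and put $Z_A=\bigcap_{a\in A}Z_a$. If
$p\in Z_A$ and the facet $F$ minimizes $p_F$, then $A\subseteq F$. So $Z_A$ is empty
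unless $A\in K$. If $A\in K$, define $q$ to be $1/2$ on $A$ and on the facets
containing $A$, to be $1/4$ on the other vertices of $K$, and to be $3/4$ on the other
facets. Then $q\in Z_A$. For $p$ and $F$ as before, the coordinates indexed by $F$ and
by the elements of $A$ agree at both $p$ and $q$, hence along the segment joining
them. So $Z_A$ is star-shaped. By the nerve theorem~\cite[\S10]{Bj}, the rim is
homotopy equivalent to $K$.

Now take $K$ with $\ell$-torsion in $H_1(K;\Z)$. By the universal coefficient theorem,
no term in the formula for $\beta_{n-2}$ is smaller in characteristic $\ell$ than in
characteristic zero, and the term $\dim\tH_1(K)$ is larger.
\end{proof}

The projective plane with six vertices and ten triangles gives an example on $17$
vertices for $\ell=2$.

\section{Gorenstein toppling ideals}
\subsection{Complete intersections}
An edge is {\em contractible} if it is the only edge leaving its tail or the only edge
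entering its head. Contracting it means merging its endpoints.

\begin{thm}\label{thm:ci}
For an Eulerian graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is a complete intersection;
\item $G$ can be reduced to a single vertex by repeatedly contracting contractible
edges;
\item there is a tree $T$ with vertex set $V$ in which the vertices of each cycle of
$G$ induce a connected subgraph.
\end{enumerate}
\end{thm}

Wiederrecht~\cite{W} shows that (3) holds exactly when $G$ has directed treewidth at
most one, and characterizes these graphs by excluded butterfly minors. The new
assertion is the equivalence with (1); we include the graph theory for completeness.

\begin{proof}
A {\em split} of $G$ is a partition $V=V_1\sqcup\{v\}\sqcup V_2$, with both {\em sides}
$V_i$ nonempty and no edge from $V_2$ to $V_1$. Its {\em factors} are the Eulerian
graphs $G_i$ obtained by merging all vertices outside $V_i$ into $v$. Call $G$
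{\em $2$-strong} if it has at least three vertices and no split. In that case $G-v$ is
strong for every $v$.

{\em (a) A graph with a split satisfies (1) if and only if both factors do.} By
Theorem~\ref{thm:product} with sink $v$, we have
$\beta_1(G)=\beta_1(G_1)+\beta_1(G_2)$, and $\beta_1(G_i)\ge\#V_i$.

{\em (b) Property (3) passes to factors.} In $G$, every vertex of $V_1$ is reached from
$v$ within $V_1\cup\{v\}$, and every vertex of $V_2$ reaches $v$ within $V_2\cup\{v\}$.
So the vertex set of a cycle of $G_i$ through $v$ is the intersection with
$V_i\cup\{v\}$ of the vertex set of a cycle of $G$ through $v$. The other cycles of
$G_i$ are cycles of $G$. Root $T$ at $v$, and join each vertex of $V_i$ to its nearest
proper ancestor in $V_i\cup\{v\}$. Both kinds of vertex sets are connected in the
resulting tree.

{\em (c) A $2$-strong graph satisfies neither (1) nor (3).} The $n+1$ partitions
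$\{\{v\},V\setminus\{v\}\}$ are distinct and strong, so $\beta_1>n$
by~\eqref{eq:wilmes}. If $u$ is a leaf of a tree $T$ on $V$, with neighbor $v$, then a
cycle of $G-v$ through $u$ violates~(3).

{\em (d) If $n\ge2$ and $G$ has no contractible edge, then $G$ is $2$-strong or has a
$2$-strong factor.} If $G$ has a split, choose one with a side of least size. Reversing
all edges if necessary, assume this side is $V_2$. Since no edge is contractible,
$\#V_2\ge2$. Suppose that $G_2$ has a split $V_1'\sqcup\{v'\}\sqcup V_2'$. If
$v\notin V_2'$, then $V_2'\subsetneq V_2$, and all edges of $G$ leaving $V_2'$ end at
$v'$. If $v\in V_2'$, then $V_1'\subsetneq V_2$, and all edges of $G$ entering $V_1'$
start at $v'$. Either way $G$ has a split with a smaller side. So $G_2$ is $2$-strong.

We now use induction on $n$. All three conditions hold for $n\le1$, so let $n\ge2$. If
$e$ is contractible, then $G/e$ is one factor of a split whose other factor has two
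vertices. By (a), condition (2) implies (1). If $G$ satisfies (1) or (3), then by
(a)--(d) it has a contractible edge $e$, and $G/e$ satisfies the same condition. So
(1) and (3) each imply (2).

Finally, suppose $e=(u,v)$ is the only edge leaving $u$, and that $G/e$ has a tree as
in~(3), with the merged vertex named $v$. Every cycle through $u$ uses $e$, so
attaching $u$ as a leaf at $v$ gives such a tree for $G$. The other kind of
contractible edge is symmetric. Thus (2) implies (3).
\end{proof}

\subsection{Gorenstein graphs}
\begin{thm}\label{thm:gor}
For an Eulerian graph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is Gorenstein;
\item some set of edges contains exactly one edge of every cycle;
\item no three vertices are visited in opposite cyclic orders by two cycles.
\end{enumerate}
These conditions can be tested in polynomial time.
\end{thm}
\begin{proof}
Graphs satisfying (2) are called {\em weightable}. The equivalence of (2) and~(3), and a
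polynomial-time test, are due to Berger, Carter, and Seymour~\cite{BCS}, building
on~\cite{Sey}. We prove that (1) and (2) are equivalent.

Let $\Omega$ be the set of functions $C\mapsto y(C)$, for $y\in\Z E$, that are at least
$1$ on every cycle. Order $\Omega$ pointwise. It contains each $w_\prec$, and each of its
elements lies above a minimal one. We claim that the minimal elements are the $w_\prec$
with $\prec$ coherent. (Minimizing winding numbers is how coherent orders are found
in~\cite{BT}.)

Let $w$ be minimal. By Lemma~\ref{lemma:potential}, it is represented by some $y\ge0$.
The edges with $y_e=0$ contain no cycle, so some ordering $\prec$ makes all of them
forward. Then $w_\prec\le w$, and so $w=w_\prec$. If an edge $e$ lay on no cycle of
winding number one, then $y-e$ would give a smaller element of $\Omega$. Hence $\prec$ is
coherent.

Conversely, let $\prec$ be coherent, and let $w\le w_\prec$ lie in $\Omega$. Then
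$w_\prec-w$ is represented by a nonnegative vector. This vector vanishes on every cycle
of winding number one, hence on every edge. So $w=w_\prec$, proving the claim.

By Theorem~\ref{thm:top}, the graph is Gorenstein if and only if $\Omega$ has a least
element. Any given cycle has winding number one for some ordering, so a least element
must be the constant function $1$. In that case, the backward edges of a coherent
ordering satisfy~(2). Conversely, (2) puts the constant function $1$ in $\Omega$.
\end{proof}

\begin{remark}
K\'alm\'an and T\'othm\'er\'esz~\cite[\S7]{KT2} characterize the digraphs whose extended
root polytopes are Gorenstein. In view of~\cite{T}, their problem is the matroid dual of
ours, and for planar graphs the two are related by planar duality. The equivalence of (1)
and (2) is the cographic counterpart of their result, obtained here from the exact value
of $\beta_n$.
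\end{remark}

An undirected circuit can be traversed in both directions, violating (3). So for
undirected graphs, Theorems~\ref{thm:ci} and~\ref{thm:gor} both give trees, as
in~\cite[Theorem~8.28]{PPW}.

\begin{example}
For $N\ge4$, let $A_N$ have vertex set $\Z/N\Z$ and edges $(i,i+1)$ and $(i,i+2)$. It is
$2$-strong, so it is not a complete intersection. It is Gorenstein exactly when $N$ is
even.

To see this, order the vertices $0\prec\dots\prec N-1$. A cycle of winding number $w$
passes $w$ times over the gap between $i$ and $i+1$, for each $i$. If $w\ge2$, it must do
so along $(i-1,i+1)$ and $(i,i+2)$, so it uses all of the long edges. For even $N$ these
form two disjoint cycles, so the backward edges satisfy~(2). For odd $N$ they form one
cycle, which visits $0,1,2$ in the order opposite to that of the short edges.

For $N=4$ we recover the five points in $\mathbb{P}^3$ of~\cite[Example~7.4]{PPW}, with
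Betti polynomial $1+5t+5t^2+t^3$. Here the right side of~\eqref{eq:wilmes} is $4$ for
$k=2$, so that inequality can be strict even for $2$-strong graphs.
\end{example}

\subsection{Graphs that are not Eulerian}
Let $G$ have an absolute sink. Say that $G$ is {\em componentwise unselfish} if, for each
nonsink vertex $v$, the total weight of the edges entering $v$ from its own strong
component is at most $\outdeg(v)$. This class contains the acyclic graphs, and the
Eulerian graphs with the edges leaving the sink removed.

For a strong component $U\ne\{s\}$ of such a graph, define $\widehat U$ on $U\cup\{s\}$ as
follows. Keep the edges with tails in $U$, redirecting those that leave $U$ to $s$. Then
add edges from $s$ so that indegree equals outdegree at each vertex of $U$. The result is
Eulerian.

\begin{cor}
If $G$ is componentwise unselfish, then $B_G=\prod_UB_{\widehat U}$. In particular, $G$ is
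a complete intersection, or is Gorenstein, if and only if every $\widehat U$ satisfies the
conditions of Theorem~\ref{thm:ci}, or of Theorem~\ref{thm:gor}, respectively.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:product} repeatedly, taking $V_1$ to be a strong component with no
entering edge. The sink of $\widehat U$ is redundant, so the added edges do not change the
ideal.
\end{proof}

\begin{example}
Without a condition on the weights, both classifications fail in both directions. Give the
edges $(1,2)$ and $(3,2)$ weight $3$, and their reverses weight~$1$. The underlying graph
is an undirected path. But $\Lap$ is spanned by $(3,-3,0)$ and $(-1,2,-1)$, so it is the
lattice of the undirected triangle, which is not Gorenstein.

On the other hand, take all six edges on three vertices, with $\wt(1,2)=2$ and the other
weights equal to $1$. This graph violates condition (3) of Theorem~\ref{thm:gor}, yet its
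ideal is $(x_1-x_2,\,x_2-x_3)$.
\end{example}

So no criterion in terms of the underlying digraph covers all sandpile graphs. In that
generality, Theorem~\ref{thm:resolution} and Proposition~\ref{prop:dissipative} give ways
to compute the Betti numbers, but we do not have a structural description of the
Gorenstein graphs.

\end{document}
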